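\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Equidistribution of local Fekete points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marzo and Ortega-Cerd\`a proved that the global maximizers of the interpolation
determinant of degree $L$ on the sphere are asymptotically equidistributed. We
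show that maximality under microscopic displacements is enough. Fix any
$\delta>0$. Configurations whose determinant cannot be more than doubled by
moving each point a distance at most $\delta/L$ are equidistributed, have
subexponential Lebesgue constants, and attain the global maximum to leading
order. The estimates are quantitative and allow $\delta$ to tend slowly to zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge 2$ and let $\sigma$ be the normalized surface measure on $\S^d$. We
write $\mathcal H_\ell$ for the spherical harmonics of degree $\ell$,
$\Pi_L=\bigoplus_{\ell\le L}\mathcal H_\ell$, and $\pi_L=\dim\Pi_L\simeq L^d$.
Put $N=\pi_L$. A basis $Q_1,\dots,Q_N$ of $\Pi_L$ defines the determinant
\[
\Delta(x_1,\dots,x_N)=\det (Q_i(x_j))_{i,j},
\]
and a configuration at which $|\Delta|$ attains its maximum over $(\S^d)^N$ is
a set of Fekete points of degree $L$. Any $\Z=\{z_1,\dots,z_N\}$ with
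$\Delta(\Z)\ne0$ has Lagrange polynomials $\ell_j\in\Pi_L$, determined by
$\ell_j(z_k)=\delta_{jk}$, and a Lebesgue constant
$\Lambda(\Z)=\max_{\S^d}\sum_j|\ell_j|$.

Marzo and Ortega-Cerd\`a \cite{MO} proved that for the Fekete points the
measures $\mu_L=\frac1N\sum_j\delta_{z_j}$ converge vaguely to $\sigma$. Their
proof rests on the bound $|\ell_j|\le1$, which expresses that nothing is gained
by moving one point to any other place on the sphere. Berman, Boucksom and Witt
Nystr\"om \cite{BBW} extended the result to complex manifolds. Their theorem
covers all asymptotically Fekete arrays, which here means
$\log|\Delta(\Z)|\ge\log\max|\Delta|-o(LN)$. These include the arrays with
$\Lambda(\Z)=e^{o(L)}$, see \cite{BBCL}. Rates of convergence were obtained in
\cite{LO} and \cite{DMN}, and Vu \cite{Vu} bounded the Wasserstein distance for
the Fekete points of the sphere by $O(L^{-1/36+\epsilon})$.

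In all these results the hypothesis on the points is global. In practice the
points are found by numerical ascent, as in \cite{SW}, and $\log|\Delta|$ is not
concave. So one would like to know whether a badly distributed configuration can
be optimal among its neighbours. We show that it cannot, even when the
displacements allowed are much smaller than the mean spacing of the points. We
are not aware of an earlier result of this kind for $d\ge2$.

\subsection{Local Fekete points}

We denote by $\dist$ the geodesic distance and by $B(z,r)$ the closed spherical
cap of centre $z$ and radius $r$.

\begin{definition}\label{def}
Let $\rho>0$. We say that $\Z=\{z_1,\dots,z_N\}$ is a set of $\rho$-local Fekete
points of degree $L$ if
\[
|\Delta(y_1,\dots,y_N)|\le 2\,|\Delta(z_1,\dots,z_N)|
\quad\text{whenever } y_j\in B(z_j,\rho)\text{ for all } j.
\]
\end{definition}

Since $\Delta$ is real analytic, such a set has $\Delta(\Z)\neq0$. The Fekete
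points satisfy the definition for every $\rho$.

\begin{theorem}\label{main}
There are constants $c,L_0>0$, depending only on $d$, with the following
property. Let $L\ge L_0$ and $(\log L)^{-1/(d+3)}\le\delta\le1$, and put
\[
\eta=\exp\Big(-c\,(\delta^{d+2}\log L)^{\frac1{d+4}}\Big).
\]
Then every set $\Z$ of $\delta/L$-local Fekete points of degree $L$ satisfies
\begin{enumerate}
\item[(i)] $\displaystyle \Big|\frac{\#(\Z\cap B)}{N}-\sigma(B)\Big|\le\eta$ for
every spherical cap $B$,
\item[(ii)] $\Lambda(\Z)\le e^{\eta L}$,
\item[(iii)] $|\Delta(\Z)|\ge e^{-\eta LN}\max|\Delta|$.
\end{enumerate}
\end{theorem}

In the whole range of $\delta$, the number $\eta$ tends to zero faster than any
power of $1/\log L$. Thus (i) contains the equidistribution theorem of
\cite{MO}, while (ii) and (iii) show that the global hypotheses of
\cite{BBCL,BBW} follow from a microscopic one. The gain is in the hypothesis:
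for the global maximizers the rate in \cite{Vu} is better. We have not been able
to treat local maxima with no lower bound on $\rho$, and we return to this at
the end of the paper.

The difficulty is that Definition~\ref{def} bounds $\ell_j$ directly only on the
tiny cap $B(z_j,\rho)$. In Section~2 we first show that the Lagrange polynomials
are under control after conjugation by an unknown weight $e^u$. Moving the points
along vector fields then shows that $\nabla u$ has small averages against the
weighted Bergman function. An energy identity forces $u$ to be almost constant,
and this gives (ii). In Section~3 we deduce (i) and (iii).

Constants $C,c>0$ depend only on $d$, and $L$ is large in terms of $d$. We write
$a\lessapprox b$ if $a\le(\log L)^Cb$. Functions are real unless otherwise
stated.

\section{Local Fekete points, weights, Lebesgue constants}

Throughout, $\Z$ is as in Theorem~\ref{main}, $\rho=\delta/L$, and
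$If=\sum_jf(z_j)\ell_j$. We set
\begin{equation}\label{eps}
\eps^{-1}=\Big[\exp\Big(c_0(\delta^{d+2}\log L)^{\frac1{d+4}}\Big)\Big],\qquad
s=\log\frac1\eps,\qquad L'=[(1-\eps)L],
\end{equation}
where brackets denote the integer part. The constant $c_0=c_0(d)\le1$ is fixed
in Proposition~\ref{flat}. Until then, only the threshold for $L$ depends on it.
Observe that $1/\eps$ exceeds any fixed power of $\log L$, that
$\eps\ge L^{-1/2}$, and that $1/\rho\lessapprox L$. The goal of this section is
the following estimate.

\begin{theorem}\label{leb}
$\log\Lambda(\Z)\lessapprox\eps^{1/(d+1)}L$.
\end{theorem}

\subsection{Principal minors}

We begin with a lemma on matrices. That cycle products are controlled by
principal minors goes back at least to \cite{LS}, and the argument of
\cite{BLPST} gives the bound $2(n!)^3$. We need a much smaller one. We borrow
from \cite{BLPST} the use of a shortest violating cycle, and combine it with the
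capacity method of Gurvits \cite{Gu}; see \cite{AO} for closely related
inequalities.

\begin{lemma}\label{cycle}
If all principal minors of a real $n\times n$ matrix $A$ have modulus at most
$1$, then $|A_{12}A_{23}\cdots A_{n1}|\le\theta_n^{\,n}$, where
$\theta_n=55\log(en)$.
\end{lemma}

\begin{proof}
Write $x^E=\prod_{i\in E}x_i$. By the Cauchy--Binet formula,
\[
F(x,y):=\det\big(\diag(x)+A^T\diag(y)A\big)
=x_1\cdots x_n\sum_{|E|=|E'|}\det(A_{E,E'})^2\,\frac{y^E}{x^{E'}}.
\]
We first prove that for every $t>0$
\begin{equation}\label{cap}
\inf_{x_1,\dots,x_n>0}\frac{F(x,t^2x)}{x_1\cdots x_n}\le e^{2tn}.
\end{equation}
A polynomial is called stable if it is identically zero or does not vanish when
all its variables lie in the open upper half-plane. Stability is preserved by
differentiating in a direction with nonnegative coordinates and by giving real
values to some variables, see \cite[Section 2]{Wa}. A real stable polynomial
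$a_0+a_1x+a_2y+a_3xy$ satisfies $a_0a_3\le a_1a_2$, see \cite[Theorem 5.6]{Br}.

The polynomial $F$ is stable, because a symmetric matrix with positive definite
imaginary part is invertible. Let $F_0=F$ and
$F_j=(\partial_{x_j}+t\partial_{y_j})F_{j-1}|_{x_j=y_j=0}$. These polynomials
are stable, affine in each variable, and have nonnegative coefficients. Give
positive values to the variables of index larger than $j$ and write
$F_{j-1}=a_0+a_1x_j+a_2y_j+a_3x_jy_j$. Then
\[
\inf_{x_j>0}\frac{F_{j-1}|_{y_j=t^2x_j}}{x_j}
=a_1+t^2a_2+2t\sqrt{a_0a_3}\le a_1+t^2a_2+t(a_1+a_2)=(1+t)F_j.
\]
Since $F_n=\sum_Et^{|E|}\det(A_{E,E})^2\le(1+t)^n$, we obtain \eqref{cap}.

We now argue by induction on $n$, the case $n=1$ being clear. Suppose that the
product has modulus $\lambda^n$ with $\lambda>\theta_n$. Take indices modulo
$n$. After a diagonal similarity, which preserves principal minors,
$|A_{i,i+1}|=\lambda$ for all $i$. Put $h=\log(en)$. For $1\le q<n$, the entry
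$A_{i,i+1+q}$ forms a cycle of length $n-q$ with $n-q-1$ of the entries
$A_{j,j+1}$. Since $\theta_{n-q}/\theta_n\le1-q/(nh)$, the induction hypothesis
gives
\[
|A_{i,i+1+q}|\le\lambda\Big(\frac{\theta_{n-q}}{\theta_n}\Big)^{n-q}
\le\lambda\exp\Big(-\frac{\min(q,n-q)}{2h}\Big).
\]
Let $b=\min(n,\lceil4h\rceil)$ and $k=[n/b]$, so that $n/k\le10h$. Let $E$ be
any of the $n$ translates of $\{b,2b,\dots,kb\}$. The matrix
$(A_{i,j+1})_{i,j\in E}$ has diagonal entries of modulus $\lambda$. In each row
the other moduli add up to at most $2\lambda\sum_{l\ge1}e^{-2l}<\lambda/2$. By
Gershgorin's theorem its determinant has modulus at least $(\lambda/2)^k$, so
\[
\frac{F(x,t^2x)}{x_1\cdots x_n}\ge\Big(\frac{t\lambda}2\Big)^{2k}
\frac{x^E}{x^{E+1}}.
\]
The last factor disappears when we take the geometric mean over the translates.
Now \eqref{cap} with $t=k/n$ gives $\lambda\le2en/k\le20eh<\theta_n$, a
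contradiction.
\end{proof}

\begin{proposition}\label{weights}
Let $\Theta=110\log(eN)$. There are numbers $w_j$ with $\min_jw_j=1$ such that
\[
|\ell_k(x)|\le\Theta\, w_j/w_k\qquad\text{for all } j,k\text{ and }
x\in B(z_j,\rho).
\]
\end{proposition}

\begin{proof}
Let $y_j\in B(z_j,\rho)$. The principal minor of $(\ell_k(y_j))_{j,k}$ indexed
by $E$ is the factor by which $\Delta$ changes when $z_j$ is replaced by $y_j$
for all $j\in E$. Hence Lemma~\ref{cycle} applies to the principal submatrices
of $(\ell_k(y_j)/2)$, in any order of the indices. Therefore the numbers
$a_{jk}=\Theta^{-1}\max_{B(z_j,\rho)}|\ell_k|$ have product at most $1$ along
every cycle. Let $w_j$ be the supremum of the products
$a_{jj_1}a_{j_1j_2}\cdots$ over all finite paths starting at $j$, the empty path
included. Then $1\le w_j<\infty$ and $w_j\ge a_{jk}w_k$. Finally we divide by
$\min_j w_j$.
\end{proof}

\subsection{Lipschitz weights}

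We will use the notation
\[
\|f\|_w=\max_j\frac{|f(z_j)|}{w_j},\qquad \|f\|_{p,v}=\|fe^{-v}\|_{L^p(\sigma)}.
\]
The letter $D$ stands for the generator of the rotations in a two-dimensional
plane, for instance $D_{ab}=x_a\partial_b-x_b\partial_a$. Thus $e^{tD}$ is
composition with a rotation of angle $t$, and $D$ preserves each
$\mathcal H_\ell$. Two points at distance $t$ are related by such a rotation of
angle $t$. Sums over $D$ run over the $D_{ab}$ with $a<b$. We have
$\sum_DDf\,Dg=\la\nabla f,\nabla g\ra$, and the Laplacian $\Lap=-\sum_DD^2$ acts
on $\mathcal H_\ell$ as $\lambda_\ell=\ell(\ell+d-1)$.

\begin{lemma}\label{bern}
If $v$ is $\kappa$-Lipschitz, $\kappa\ge3$ and $p\in\{2,\infty\}$, then
\[
\|DQ\|_{p,v}\le C(k+\kappa\log\kappa)\|Q\|_{p,v},\qquad Q\in\Pi_k.
\]
\end{lemma}

\begin{proof}
Let $\|Q\|_{p,v}=1$ and let $\phi$ be a functional of norm one. Then
$f(t)=\phi(e^{tD}Q)$ is a trigonometric polynomial of degree at most $k$, and
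$\log|f(t)|\le\kappa\min(|t|,\pi)$ for real $t$. In each half-plane
$\log|f(x+iy)|-k|y|$ is majorized by the Poisson integral of this bound. So
\[
\log|f(x+iy)|\le k|y|+\kappa|x|+C\kappa|y|\log(1/|y|),\qquad |y|\le1/3.
\]
Hence $|f|\le C$ on the disc of radius $(k+\kappa\log\kappa)^{-1}$ about $0$,
and Cauchy's estimate bounds $f'(0)=\phi(DQ)$.
\end{proof}

For $K>1$ define
\[
U_K(x)=\min_j\Big(\log w_j+\frac{\log K}\rho\dist(x,z_j)\Big).
\]
This function is $\rho^{-1}\log K$-Lipschitz, its minimum is $0$, and
$\|f\|_w\le\|f\|_{\infty,U_K}$ for all continuous $f$.

\begin{lemma}\label{ext}
Suppose that $|Q|\le Kw_j\|Q\|_w$ on $B(z_j,\rho)$ for all $j$ and all
$Q\in\Pi_k$. Then $\|Q\|_{\infty,U_K}\le K\|Q\|_w$ for all $Q\in\Pi_k$.
\end{lemma}

\begin{proof}
We have $\|e^{tD}Q\|_w\le K\|Q\|_w$ for $|t|\le\rho$. As $\Pi_k$ is rotation
invariant, iteration gives $\|e^{tD}Q\|_w\le K^{1+|t|/\rho}\|Q\|_w$ for all $t$.
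Thus $|Q(x)|\le K^{1+\dist(x,z_j)/\rho}w_j\|Q\|_w$ for all $x$ and $j$.
\end{proof}

By Proposition~\ref{weights} and the Lagrange formula, the lemma applies with
$k=L$ and $K=N\Theta$. So $\tilde u=U_{N\Theta}$ has Lipschitz constant
$\lessapprox L$, and
\begin{equation}\label{crude}
\|Q\|_{\infty,\tilde u}\le N\Theta\|Q\|_w,\qquad Q\in\Pi_L.
\end{equation}
By Lemma~\ref{bern} there is $\beta_0$, with $1/\rho\le\beta_0\lessapprox L$,
such that
\begin{equation}\label{markov}
\|D^iQ\|_w\le N\Theta\beta_0^i\|Q\|_w,\qquad Q\in\Pi_L,\ i\ge0.
\end{equation}
This gives a substitute for Reimer's separation estimate \cite{Re}.

\begin{lemma}\label{sep}
For $j\ne k$ we have $1/\dist(z_j,z_k)\lessapprox L$.
\end{lemma}

\begin{proof}
Let $t_0=\dist(z_j,z_k)$. We may assume $t_0\le1/\beta_0$. Choose $D$ so that
$f(t)=(e^{tD}\ell_j)(z_j)$ has $f(0)=1$ and $f(t_0)=0$. On
$[-1/\beta_0,1/\beta_0]$ we have $|f|\le2$, by Definition~\ref{def}. By
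\eqref{markov}, $|f^{(i)}(0)|\le N\Theta\beta_0^i$. So a Taylor polynomial $g$ of
degree $\nu\le C\log L$ is within $1/4$ of $f$ on this interval. Markov's
inequality gives $1/2\le g(0)-g(t_0)\le3\nu^2\beta_0t_0$.
\end{proof}

The Lipschitz constant of $\tilde u$ contains a factor $\log L$. This is too
much for the iteration in Proposition~\ref{flat}, which has fewer than $\log L$
steps. We reduce it by lowering the degree slightly and using the weighted
representation formula of \cite{MO}.

\begin{proposition}\label{fine}
Let $u=U_K$ with $K=\eps^{-d-1}$, so that $u$ is $(d+1)sL/\delta$-Lipschitz. On
$\Pi_{L'}$ the norms $\|\cdot\|_w$, $\|\cdot\|_{\infty,u}$ and $\|\cdot\|_{2,u}$
are equivalent up to factors $L^C$.
\end{proposition}

\begin{proof}
Let $q=[\eps L/(d+1)]$ and define a polynomial $\chi$ of degree at most $\eps L$
by
\[
\chi(\cos\theta)=\Big(\frac{\sin((q+1/2)\theta)}{(2q+1)\sin(\theta/2)}\Big)^{d+1}.
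\]
Then $\chi(1)=1$ and $|\chi(\cos\theta)|\le C(1+\eps L\theta)^{-d-1}$ on
$[0,\pi]$. For $Q\in\Pi_{L'}$, the Lagrange formula for
$Q(\cdot)\chi(\la x,\cdot\ra)\in\Pi_L$ gives
\[
Q(x)=\sum_kQ(z_k)\chi(\la x,z_k\ra)\ell_k(x).
\]
By Lemma~\ref{sep}, $\Theta\sum_k|\chi(\la x,z_k\ra)|\lessapprox\eps^{-d}$, so
this quantity is at most $K$. Proposition~\ref{weights} and Lemma~\ref{ext} now
give $\|Q\|_w\le\|Q\|_{\infty,u}\le K\|Q\|_w$. By Lemma~\ref{bern}, the function
$Qe^{-u}$ has Lipschitz constant $\lessapprox L\|Q\|_{\infty,u}$. Its modulus is
therefore at least half its maximum on a cap of radius $L^{-2}$. Hence
$\|Q\|_{2,u}\le\|Q\|_{\infty,u}\le L^C\|Q\|_{2,u}$.
\end{proof}

\subsection{Moving the points along a vector field}

A \emph{test field of degree} $m\geq1$ is a vector field $V=\sum_Df_DD$ with
$f_D\in\Pi_m$ and $\|f_D\|_\infty\le1$. It maps $\Pi_k$ into $\Pi_{k+m}$. For a
Lipschitz function $v$, let $P_v$ be the orthogonal projection of
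$L^2(e^{-2v}\sigma)$ onto $\Pi_{L'}$, and put
\[
\tau_v(V)=\tr\big(P_vV|_{\Pi_{L'}}\big).
\]

We will use twice the following consequence of Hadamard's inequality. Let $S$ be
an operator on $\Pi_L$, or on its complexification, and let $|\cdot|$ be a
Hilbert norm there. If $|S|\le e^H$ with $H\ge0$, and $|SQ-Q|\le|Q|/N$ for
$Q\in\Pi_{L-k}$, then
\begin{equation}\label{had}
\log|\det S|\le1+CHNk/L.
\end{equation}
Indeed, take an orthonormal basis that begins with a basis of $\Pi_{L-k}$, and
note that this subspace has codimension at most $CNk/L$. Here
$\Pi_{L-k}=\{0\}$ if $k>L$.

\begin{lemma}\label{force}
If $V$ is a test field of degree $m\le\eps L$, then
$|\tau_u(V)|\lessapprox\eps NL$.
\end{lemma}

\begin{proof}
Changing the sign of $V$, we may assume $\tau=\tau_u(V)\ge0$. By
Lemma~\ref{bern} there is $\beta$, with $\|V\|_\infty/\rho\le\beta\lessapprox L$,
such that
\[
\|VQ\|_{2,u}\le\beta\|Q\|_{2,u}\ \text{ on }\Pi_L,\qquad
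\|VQ\|_{\infty,\tilde u}\le i\beta\|Q\|_{\infty,\tilde u}\ \text{ on }\Pi_{iL},
\ i\ge1.
\]
Together with \eqref{crude} this gives
\[
\|V^iQ\|_w\le\|V^iQ\|_{\infty,\tilde u}\le N\Theta\, i!\,\beta^i\|Q\|_w,\qquad
Q\in\Pi_L.
\]
So $M(\zeta)=\sum_{i\ge0}\zeta^iIV^i/i!$ is a holomorphic family of operators on
the complexification of $\Pi_L$ for $|\zeta|<1/\beta$. Let $r=1/(2\beta)$ and
let $\phi_t$ be the flow of $V$. For real $|t|\le r$, Taylor's formula and the
same bound show that $M(t)Q=I(Q\circ\phi_t)$. Since $\phi_t(z_j)\in B(z_j,\rho)$,
\begin{equation}\label{real}
|\det M(t)|=|\det(\ell_k(\phi_t(z_j)))|\le2.
\end{equation}

We use the Hilbert norm $|Q|^2=\sum_j|Q(z_j)|^2w_j^{-2}$, which lies between
$\|Q\|_w^2$ and $N\|Q\|_w^2$. Let $A$ equal $P_uV$ on $\Pi_{L'}$ and $0$ on the
orthogonal complement of $\Pi_{L'}$ for this norm. Then $\tr A=\tau$, and
$|A^i|\le L^C\beta^i$ for all $i$, by Proposition~\ref{fine}. Hence
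$S(\zeta)=e^{-\zeta A}M(\zeta)$ has norm at most $L^C$ for $|\zeta|\le r$.

If $Q\in\Pi_{L'-\nu m}$, then $IV^iQ=V^iQ=A^iQ$ for $i\le\nu$, and so
$|S(\zeta)Q-Q|\le L^C2^{-\nu}|Q|$. This is at most $|Q|/N$ for some
$\nu\le C\log L$. As $L-L'+\nu m\lessapprox\eps L$, we get from \eqref{had}
\[
g(\zeta):=\log|\det S(\zeta)|\le H_0\quad\text{for }|\zeta|\le r,\qquad
1\le H_0\lessapprox\eps N.
\]
The function $g$ is subharmonic and $g(0)=0$. By \eqref{real},
$g\le\log2-r\tau/2$ on the segment $[r/2,r]$. The harmonic measure at $0$ of
this segment in the slit disc is an absolute constant $\omega>0$. The
two-constants theorem gives $0\le H_0+\omega(\log2-r\tau/2)$. Thus
$\tau\le CH_0/r\lessapprox\eps NL$.
\end{proof}

Next we pass to smooth approximations of $u$. Fix a smooth nonincreasing
function $\varphi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Given
$f$, let $f_m\in\Pi_m$ be obtained by multiplying the component of $f$ in
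$\mathcal H_\ell$ by $\varphi(\ell/m)$. The operators $f\mapsto f_m$ are
uniformly bounded on $\mathcal C(\S^d)$, see \cite[Section 2.6]{DX}. They commute
with rotations and fix $\Pi_{[m/2]}$. With Jackson's theorem
\cite[Chapter 4]{DX}, this shows that for a $\kappa$-Lipschitz $f$
\begin{equation}\label{jack}
\|f-f_m\|_\infty\le C\kappa/m,\qquad\|\nabla f_m\|_\infty\le C\kappa.
\end{equation}
In particular $\|\nabla u_m\|_\infty\le\gamma L$ for all $m$, where
$\gamma=Cs/\delta$ satisfies $1\le\gamma\lessapprox1$.

Let $\{Q_i\}$ be an orthonormal basis of $\Pi_{L'}$ in $L^2(e^{-2v}\sigma)$, and
put $\psi_i=e^{-v}Q_i$. The Bergman function $\B_v=\sum_i\psi_i^2$ has integral
$\pi_{L'}\le N$.

\begin{lemma}\label{orth}
If $m=\eps M$ and $M\le L$ are positive integers, then
\[
\Big|\int\B_{u_M}\la\nabla u_m,\nabla u_M\ra\,d\sigma\Big|\lessapprox\eps NL^2.
\]
\end{lemma}

\begin{proof}
The field $V=(\gamma L)^{-1}\sum_D(Du_m)D=(\gamma L)^{-1}\nabla u_m$ is a test
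field of degree $m$. Let $h=u_M-u$ and $v=u+th$, with $0\le t\le1$.
Differentiating the relation $\int(f-P_vf)Qe^{-2v}d\sigma=0$, $Q\in\Pi_{L'}$,
we find $\frac d{dt}P_v=-2P_vh(1-P_v)$. The operator $(1-P_v)V$ vanishes on
$\Pi_{L'-m}$, so its rank on $\Pi_{L'}$ is at most $CNm/L$. Its norm in
$L^2(e^{-2v}\sigma)$ is $\lessapprox L$, by Lemma~\ref{bern}. Therefore
\[
|\tau_{u_M}(V)-\tau_u(V)|\lessapprox Nm\|h\|_\infty\lessapprox\eps NL,
\]
and Lemma~\ref{force} gives $|\tau_{u_M}(V)|\lessapprox\eps NL$. For $v=u_M$,
integration by parts yields
\[
\tau_v(V)=\sum_i\int e^{-2v}Q_i\,VQ_i\,d\sigma
=\int\B_v\Big(Vv-\frac12\dv V\Big)d\sigma.
\]
Since $|\dv V|\le Cm\le C\eps L$ by Bernstein's inequality, the lemma follows.
\end{proof}

\subsection{The weight is almost constant}

Lemma~\ref{orth} says nothing about $u$ where the Bergman function is small. The
next lemma controls the size of that region. Its proof adapts the frequency
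splitting used for Lieb--Thirring inequalities in \cite{Ru,FLLS}.

\begin{lemma}\label{kin}
Let $v$ be smooth and $\E=\int\B_v|\nabla v|^2d\sigma$. Then, for every $R\ge2$,
\[
\sigma\{\B_v<cN\}\le\frac{C\E}{NL^2},\qquad
\int(\B_v-CR^dN)_+\,d\sigma\le\frac{C\E}{R^2L^2}.
\]
\end{lemma}

\begin{proof}
Let $\{Y_\alpha\}$ be an orthonormal basis of $L^2(\sigma)$ with
$Y_\alpha\in\mathcal H_{|\alpha|}$. Recall that
$\sum_{|\alpha|\le k}Y_\alpha^2=\pi_k$. Let $P$ be the orthogonal projection of
$L^2(\sigma)$ onto the span of the $\psi_i$, and let
$a_\alpha=\|PY_\alpha\|_2^2\in[0,1]$. Then $\sum a_\alpha=\pi_{L'}$. Computing
the trace of $\Lap$ on $\Pi_{L'}$ in the basis $\{Q_i\}$, we get
\[
\sum_{|\alpha|\le L'}\lambda_{|\alpha|}
=\sum_i\int\la\nabla(e^v\psi_i),\nabla(e^{-v}\psi_i)\ra\,d\sigma
=\sum_i\|\nabla\psi_i\|_2^2-\E=\sum_\alpha\lambda_{|\alpha|}a_\alpha-\E.
\]
Equivalently,
\[
\E=\sum_{|\alpha|\le L'}(\lambda_{L'}-\lambda_{|\alpha|})(1-a_\alpha)
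+\sum_{|\alpha|>L'}(\lambda_{|\alpha|}-\lambda_{L'})a_\alpha.
\]
All the terms are nonnegative. With $k=[L'/2]$ it follows that
\begin{equation}\label{tails}
\sum_{|\alpha|\le k}(1-a_\alpha)\le\frac{C\E}{L^2},\qquad
\sum_{|\alpha|>RL}a_\alpha\le\frac{C\E}{R^2L^2}.
\end{equation}

By Parseval's identity $\B_v=\sum_\alpha(PY_\alpha)^2$. The triangle inequality
then gives $\sqrt{\B_v}\ge\sqrt{\pi_k}-\sqrt G$, where
$G=\sum_{|\alpha|\le k}(Y_\alpha-PY_\alpha)^2$. So $G\ge\pi_k/4$ wherever
$\B_v<\pi_k/4$. The integral of $G$ is the first sum in \eqref{tails}, and
Chebyshev's inequality proves the first claim.

For the second, write $\psi_i=\psi_i'+\psi_i''$, where $\psi'_i$ is the
orthogonal projection of $\psi_i$ onto $\Pi_{[RL]}$. Bessel's inequality, applied
to the reproducing kernel of $\Pi_{[RL]}$, gives
$\sum_i(\psi_i')^2\le\pi_{[RL]}$. Hence $\B_v\le CR^dN+2\sum_i(\psi_i'')^2$, and
the integral of $\sum_i(\psi_i'')^2$ is the second sum in \eqref{tails}.
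\end{proof}

We combine the last two lemmas by an iteration over scales, in the manner of
Widman's hole-filling argument \cite{Wi}.

\begin{proposition}\label{flat}
If $c_0$ is small enough, then $\max u\lessapprox\eps^{1/(d+1)}L$.
\end{proposition}

\begin{proof}
Let $J=[(\log L)/s]$ and
\[
E_i=L^{-2}\int|\nabla u_{\eps^{-i}}|^2d\sigma\le\gamma^2,\qquad1\le i\le J.
\]
Fix $i<J$. Put $m=\eps^{-i}$, $M=\eps^{-i-1}\le L$, $v=u_M$ and
$g=|\nabla u_M-\nabla u_m|\le2\gamma L$. We have
$0\le\varphi(\ell/m)\le\varphi(\ell/M)$, and $(b-a)^2\le b^2-a^2$ when
$0\le a\le b$. Expanding in spherical harmonics, we obtain
\[
\int g^2d\sigma\le L^2(E_{i+1}-E_i).
\]
Now $|\nabla v|^2\le g^2+2\la\nabla u_m,\nabla v\ra$. Lemma~\ref{orth} and the
second estimate of Lemma~\ref{kin} give
\[
\E\le CR^dN\int g^2d\sigma+\frac{C\gamma^2}{R^2}\,\E+(\log L)^C\eps NL^2.
\]
We take for $R$ a large constant multiple of $\gamma$ and absorb the middle term
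into the left side. On the other hand, splitting the sphere according to whether
$\B_v\ge cN$, the first estimate of Lemma~\ref{kin} gives
\[
L^2E_{i+1}\le\frac{\E}{cN}+\gamma^2L^2\sigma\{\B_v<cN\}\le\frac{C\gamma^2\E}N.
\]
Altogether,
\[
E_{i+1}\le\Gamma(E_{i+1}-E_i)+\eps',\qquad\Gamma=C\gamma^{d+2}\ge2,\quad
0<\eps'\lessapprox\eps,
\]
with $\Gamma$ and $\eps'$ independent of $i$. This says that
$E_i-\eps'\le(1-1/\Gamma)(E_{i+1}-\eps')$, so
$E_1\le\eps'+\gamma^2e^{-(J-1)/\Gamma}$. By \eqref{eps},
\[
\frac{J-1}\Gamma\ge\frac{\delta^{d+2}\log L}{Cs^{d+3}}\ge\frac{s}{Cc_0^{d+4}}.
\]
We fix $c_0$ so that the right side is at least $s$. Then $E_1\lessapprox\eps$.

Since also $|\nabla u_{1/\eps}|\le\gamma L$, we have
$\|\nabla u_{1/\eps}\|_{L^{d+1}}\lessapprox\eps^{1/(d+1)}L$. By Morrey's
inequality the oscillation of $u_{1/\eps}$ obeys the same bound. To finish,
recall that $\min u=0$ and that $\|u-u_{1/\eps}\|_\infty\lessapprox\eps L$, by
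\eqref{jack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leb}]
For $k\le L$ let $A_k$ be the best constant in $\|Q\|_2\le A_k\|Q\|_w$,
$Q\in\Pi_k$. By Proposition~\ref{fine}, $A_{L'}\le L^Ce^{\max u}$. To recover
the missing degrees we show that
\begin{equation}\label{step}
A_k\le L^CA_{k-1},\qquad1\le k\le L.
\end{equation}
Let $T$ be the orthogonal projection of $L^2(\sigma)$ onto $\Pi_{k-1}$. If
$Q\in\Pi_k$, then $(\lambda_k-\Lap)Q\in\Pi_{k-1}$, and \eqref{markov} gives
\begin{equation}\label{low}
\|TQ\|_2\le\|(\lambda_k-\Lap)Q\|_2\le L^CA_{k-1}\|Q\|_w.
\end{equation}
Regard $Y=Q-TQ$ as a homogeneous harmonic polynomial of degree $k$. The operators
$G_a=kx_a+\sum_bx_bD_{ba}$ map $\Pi_{k-1}$ into $\Pi_k$, with $L^2$ norm at most
$CL$. Euler's identity $kY=\sum_ax_a\partial_aY$ shows that
$G_aY=\partial_aY\in\mathcal H_{k-1}$ on the sphere. Thus $G_aQ\in\Pi_k$ and
\[
\partial_aY=TG_aQ-TG_aTQ.
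\]
By \eqref{markov}, $\|G_aQ\|_w\le L^C\|Q\|_w$. Applying \eqref{low} to $G_aQ$
and to $Q$, we get $\|\partial_aY\|_2\le L^CA_{k-1}\|Q\|_w$. Euler's identity
gives the same bound for $\|Y\|_2$, and \eqref{step} follows.

Finally, $\|Q\|_\infty\le\sqrt N\|Q\|_2$ on $\Pi_L$, and
$\|Q\|_w\le\max_j|Q(z_j)|$ because $w_j\ge1$. Therefore
\[
\Lambda(\Z)\le\sqrt N A_L\le L^{C\eps L}e^{\max u},
\]
and we conclude by Proposition~\ref{flat}.
\end{proof}

\section{Geometric properties of the local Fekete points}

Put $\eta_0=\eps^{1/(d+2)}$ and $t=\eta_0L$. For large $L$ we have $t\ge\log N$,
and Theorem~\ref{leb} gives $\Lambda(\Z)\le e^t$. A determinant is bounded by
the product of the $\ell^1$ norms of its rows, so for any $y_1,\dots,y_N\in\S^d$
\[
\frac{|\Delta(y_1,\dots,y_N)|}{|\Delta(\Z)|}=|\det(\ell_k(y_j))|
\le\Lambda(\Z)^N\le e^{\eta_0LN}.
\]
This proves (ii) and (iii) of Theorem~\ref{main} with $\eta_0$ in place of
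$\eta$.

\subsection{Vague convergence and discrepancy}

The vague convergence of $\mu_L$ now follows from \cite{BBW}. We give instead a
direct argument, which also yields the rate.

Let $f\in\Pi_m$, $m\ge1$, with $\|f\|_\infty\le1$. Give $\Pi_L$ the norm of
$L^2(\sigma)$. Define $FQ=I(fQ)$, and let $TQ$ be the orthogonal projection of
$fQ$ onto $\Pi_L$. Then
\[
\tr F=N\int f\,d\mu_L,\qquad\tr T=N\int f\,d\sigma.
\]
We have $\|T\|\le1$. Since $F^iQ=I(f^iQ)$, we also have
$\|F^i\|\le\sqrt N\Lambda(\Z)\le e^{2t}$ for all $i$. So $S=e^{-tT}e^{tF}$ has
norm at most $e^{4t}$. Let $\nu=\lceil8t\rceil$. For $Q\in\Pi_{L-\nu m}$ and
$i\le\nu$ we have $F^iQ=f^iQ=T^iQ$, whence
\[
\|SQ-Q\|_2\le2e^{3t}\sum_{i>\nu}\frac{t^i}{i!}\,\|Q\|_2
\le2e^{3t+et-\nu}\|Q\|_2\le\frac{\|Q\|_2}N.
\]
By \eqref{had}, $t(\tr F-\tr T)=\log\det S\le1+Ct^2Nm/L$. The same holds for
$-f$, and so
\begin{equation}\label{poly}
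\Big|\int f\,d(\mu_L-\sigma)\Big|\le C\eta_0m\|f\|_\infty,\qquad f\in\Pi_m.
\end{equation}

Let $B$ be a spherical cap and $0<h<1$. There are $1/h$-Lipschitz functions with
$0\le g^-\le\mathbf 1_B\le g^+\le1$ and $\int(g^+-g^-)\,d\sigma\le Ch$. Applying
\eqref{poly} to $g^\pm_m$ and using \eqref{jack}, we obtain
\[
|\mu_L(B)-\sigma(B)|\le C\Big(h+\frac1{hm}+\eta_0m\Big).
\]
With $h=\eta_0^{1/3}$ and $m=\lceil\eta_0^{-2/3}\rceil$ the right side is at
most $C\eta_0^{1/3}$. In view of \eqref{eps}, this completes the proof of
Theorem~\ref{main}, with $c=c_0/(4(d+2))$. \qed

\begin{corollary}
Fix $\delta>0$. If $\{z_{Lj}\}_{j}$ is a set of $\delta/L$-local Fekete points of
degree $L$ for each $L$, then
\[
\frac1{\pi_L}\sum_{j=1}^{\pi_L}f(z_{Lj})\longrightarrow\int_{\S^d}f\,d\sigma
\qquad\text{for every } f\in\mathcal C(\S^d).
\]
Moreover, fix $a>0$ and let $L$ be large in terms of $a$, $\delta$ and $d$. If
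$\pi_L$ points have cap discrepancy at least $a$, then $|\Delta|$ can be more
than doubled by moving each of them a distance at most $\delta/L$.
\end{corollary}

\begin{proof}
We may assume $\delta\le1$. The first claim follows from \eqref{poly} and the
density of the polynomials. The second is the contrapositive of (i).
\end{proof}

We end with two comments on the radius. Proposition~\ref{weights} and
\eqref{crude} hold for every $\rho>0$, and they give at once
\[
\Lambda(\Z)\le(N\Theta)^{1+\pi/\rho}.
\]
So local Fekete points of a fixed radius have polynomial Lebesgue constants, and
the rest of Section~2 is needed only to reach radii of order $(\log L)/L$ and
below.

In the other direction, some lower bound on $\rho$ is necessary with
Definition~\ref{def}, since by continuity any set with $\Delta(\Z)\ne0$ satisfies
it for small enough $\rho$. If the factor $2$ is replaced by $1$ this objection
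disappears. We do not know whether every sequence of local maxima of $|\Delta|$,
with no condition on the size of the neighbourhoods, is equidistributed.

\end{document}
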